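# The two flows in the truncated spectrum of the Ising model on a strip

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The truncated conformal space approach (TCSA) [2, 3] replaces the Hamiltonian of a perturbed conformal field theory by its restriction to the states of level at most $N$. It is often used at strong coupling, where little is known analytically about its error.

The simplest test case is the critical Ising model on a strip, with fixed spins on one edge and a magnetic field on the other. In suitable units its Hamiltonian is $L+g\phi$, acting on the Virasoro module with $c=1/2$ and weight $1/16$. Its exact energy gaps $\Delta_i(g)$ are known. We write $H_N(g)$ for the TCSA Hamiltonian and $\Delta_i[B]$ for the $i$-th gap of a matrix $B$.

Graham and Watts proposed that truncation acts like the replacement of $L+g\phi$ by $s_0L+s_1\phi$, so that

$$\Delta_i[H_N(g)]\simeq s_0\,\Delta_i(s_1/s_0).\tag{1}$$

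Tóth [1, Chapter 3] verified (1) to third order in $g$ and first order in $1/N$, and tested it numerically at larger $g$. He also found a second flow: after approaching the fixed-spin spectrum, the normalized TCSA spectrum returns to the degeneracies it had at $g=0$. His fits gave $s_0\propto|g|$ and a bounded $s_1$ there, and he left their derivation as an open problem.

Similar flows occur in other minimal models [4]. Watts [5] derived the renormalization for general boundary perturbations through second order in the coupling. Konechny and McAteer [6] studied the flows beyond the fixed point numerically, proposed an effective description, and solved a differently truncated model that has such a flow. We know of no derivation of the second flow for the TCSA itself.

Two questions therefore remain. Does (1) hold beyond perturbation theory? What exactly is the second flow? We answer them with the following results, where

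$$\rho=\sqrt{N+1/2}.$$

**Theorem 1 (infinite coupling).** *For every $N$, the truncated operator $\phi$ has the eigenvalues $\pm\sqrt{m+1/2}$, $1\le m\le N$. Each sign has multiplicity equal to the number of partitions of $N-m$ into distinct parts different from $m$ and $m+1$. All other eigenvalues are $\pm1/\sqrt2$. In particular, as $g\to\pm\infty$, the lowest gaps of $H_N(g)/|g|$ tend to*

$$\rho-\sqrt{\rho^2-n},\qquad 0\le n<N/2,$$

*with exactly the degeneracy of level $n$ of the weight $1/16$ module.*

In the next two theorems $p$ and $\delta$ are positive absolute constants with $p\delta<1/4$. The index $i$ is arbitrary, $N\ge N_i$, and $C_i,N_i$ depend only on $i$.

**Theorem 2 (first flow).** *Let $|g|\le N^{\delta}$, and put $s_0=1+g^2/N$, $s_1=g+2g^3/N$. Then*

$$\big|\Delta_i[H_N(g)]-s_0\Delta_i(s_1/s_0)\big|\le C_i\,(|g|+\log N)^p\,N^{-2}.$$

**Theorem 3 (second flow).** *Let $|g|\ge N^{1-\delta}$, and put*

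$$s_0=\frac{|g|}{2\rho},\qquad s_1=\operatorname{sgn}(g)\,\frac{\rho}{4},\qquad \tilde g=\frac{s_1}{s_0}=\frac{2N+1}{4g}.$$

*Then*

$$\big|s_0^{-1}\Delta_i[H_N(g)]-\Delta_i(\tilde g)\big|\le C_i\,(|\tilde g|+\log N)^p\,N^{-1/2}.$$

Thus the second flow is the whole physical flow run backwards, at the dual coupling $\tilde g$. The intermediate range $N^\delta<|g|<N^{1-\delta}$ is not covered.

In Section 2 we define the model. In Section 3 we prove estimates for its solvable mode truncated version. Sections 4, 5 and 6 contain the proofs of Theorems 1, 2 and 3. In Section 7 we compare the results with [1].

## 2 The model

### 2.1 The free model

The Hilbert space is the Fock space of fermionic modes $a_k$, $k\ge1$. A basis vector $|S\rangle$ is labelled by a finite set $S$ of positive integers, and its level is the sum $\sigma(S)$ of the elements of $S$. We put

$$L=L_0-\tfrac1{16}=\sum_k k\,a_k^\dagger a_k,\qquad \Gamma|S\rangle=(-1)^{\#S}|S\rangle,\qquad A=\sum_k a_k .$$

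The projector on level $n$ is $\Pi_n$, with $\Pi_n=0$ for $n<0$. We write $P_n=\sum_{j\le n}\Pi_j$, and $V_n$ for the range of $P_n$.

### 2.2 The perturbed model

The boundary spin operator is

$$\phi=z\Gamma+A+A^\dagger,\qquad z=1/\sqrt2 .$$

After the substitution $a_k\to(-1)^ka_k$, the Hamiltonian of [1] on a strip of unit width is $\pi(L+g\phi)$. Here $g=2\sqrt2\,h/\pi$ in the sector called $u$ there, and $g=-2\sqrt2\,h/\pi$ in the sector $v$. We assume $g\neq0$.

The exact spectrum [1, Section 3.5; 7] is determined by the positive roots $\omega_0<\omega_1<\dots$ of

$$\Xi(\omega):=\frac{\pi\cot\pi\omega}{\omega}=\frac1{\omega^2}+\sum_{k\ge1}\frac{2}{\omega^2-k^2}=\frac1{2g^2}.\tag{2}$$

Up to a constant, the energies are

$$e_S=\sum_{n\in S}\omega_n+\tfrac12\operatorname{sgn}(g)(-1)^{\#S}\omega_0.\tag{3}$$

Their gaps, in increasing order and with multiplicity, are the $\Delta_i(g)$.

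### 2.3 The two truncations

From now on, mode indices run from $1$ to $N$. Let $M(g)=L+g\phi$ act on the Fock space of these $N$ modes. This is the mode truncation of [1]. With $P=P_N$, the TCSA Hamiltonian is

$$H_N(g)=PM(g)P\big|_{V_N}.$$

Eigenvalues are numbered $\lambda_0\le\lambda_1\le\dots$, and we put $E_i=\lambda_i(M)$.

We shall use two elementary formulae. The anticommutation relations give

$$A\Pi_nA^\dagger=\sum_k\Pi_{n-k}-\sum_{k,l}a_l^\dagger\Pi_{n-k-l}a_k.\tag{4}$$

The harmonic numbers $\gamma_n=\sum_{k\le n}1/k$, with $\gamma_0=0$, satisfy

$$\sum_{n-j<k\le n}\frac1k\le\frac{j\gamma_n}{n}\qquad(0\le j\le n).\tag{5}$$

Let $\ell=1+|g|+\log N$, where $g$ is the coupling in $M$. We write $\tilde O(t)$ for a number, vector or operator of norm at most $C\ell^pt$. The power $p$ is absolute, and $C$ depends at most on $i$. Only finitely many powers occur, so $\delta$ can be chosen to make $\tilde O(N^{-1/2})$ tend to zero uniformly for $|g|\le N^\delta$. Throughout Sections 3, 5 and 6, $N$ is large.

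## 3 The mode truncated version

### 3.1 Spectrum

The spectrum of $M(g)$ is also given by (3), up to a constant that is even in $g$, with $S\subset\{1,\dots,N\}$. The $\omega_n$ are now the positive roots of (2) with the sum cut off at $k=N$ [1, Section 3.6].

They satisfy $n<\omega_n<n+1$ for $n<N$, and $\omega_N>N$. Hence $e_S\ge\sigma(S)-\frac12$, and $e_S\le2\sigma(S)+\frac12$ if $N\notin S$. This has three consequences, uniformly in $g$:

- The ground state energies of $M(g)$ and $M(-g)$ differ by at most $1$.
- The first $i$ gaps are at most $C_i$ and involve only roots with $n\le C_i$.
- There is an index $d$ with $i<d\le C_i$ and $E_d-E_{d-1}\ge1/C_i$.

For bounded $\omega$ the omitted tail of (2) is $-2/N+O(N^{-2})$. On $(n,n+1)$ we have $\Xi'\le-2/(n+1)^3$. So, for $g$ and $g'$ of the same sign,

$$\big|\Delta_i[M(g)]-\Delta_i(g')\big|\le C_i\left(\Big|\frac1{2g^2}-\frac2N-\frac1{2g'^2}\Big|+\frac1{N^2}\right).\tag{6}$$

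### 3.2 Low energy states

By the Cauchy–Schwarz inequality, $A^\dagger A\le\gamma_NL$. Hence $M\ge\frac12L-3\ell^3$. Since also $E_0\le|g|$,

$$|E_0|\le3\ell^3,\qquad L\le2(M-E_0)+8\ell^3.\tag{7}$$

Let $\mathcal W$ be the spectral subspace of $M$ for the interval $[E_0,E_0+\ell^5]$. For a set $T=\{k_1,\dots,k_r\}$ write $a_T=a_{k_1}\cdots a_{k_r}$ and $\pi_T=k_1\cdots k_r$.

**Lemma 1.** *For unit vectors $\Phi\in\mathcal W$ and all $n\ge0$,*

$$\Pi_na_T\Phi=\tilde O\Big(\frac1{(n+1)\pi_T}\Big)\qquad(r=0,1,2),\tag{8}$$

$$(n+k)\Pi_na_k\Phi=-g\Pi_n\Phi+\tilde O(1/k).\tag{9}$$

*More precisely,*

$$\begin{aligned}n\Pi_n\Phi&=-g\Pi_nA^\dagger\Phi+\tilde O\Big(\frac1{n+1}\Big),\\(n+k)\Pi_na_k\Phi&=-g\Pi_n\Phi+g\Pi_nA^\dagger a_k\Phi+\tilde O\Big(\frac1{k(n+1)}\Big).\end{aligned}\tag{10}$$

*Proof.* We use pull-through formulae, a standard tool for massless fields [10]. From $a_k\phi=1-\phi a_k$ we get

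$$a_kM(g)=(M(-g)+k)a_k+g.$$

Iterating, with $\sigma=\sigma(T)$ and $M'=M((-1)^rg)$,

$$a_TM=(M'+\sigma)a_T+g\sum_{k\in T}\pm\,a_{T\setminus k}.\tag{11}$$

We first show by induction that $a_T|_{\mathcal W}=\tilde O(1/\pi_T)$ for $r\le3$. This is trivial if $\sigma\le2(\ell^5+1)$. Otherwise the spectrum of $M'+\sigma$ lies at least $\sigma/2$ above that of $M|_{\mathcal W}$. The equation $(M'+\sigma)X-XM=Y$ on $\mathcal W$ then has the unique solution

$$X=\int_0^\infty e^{-t(M'+\sigma)}Ye^{tM}\,dt,\qquad \|X\|\le2\|Y\|/\sigma .$$

In (11) the induction hypothesis gives $Y=\tilde O(\sigma/\pi_T)$, which proves the claim.

For any vector $\chi$, (4) gives $\|\Pi_nA^\dagger\chi\|\le\|\chi\|+\sum_k\|a_k\chi\|$. Therefore $\Pi_n\phi\,a_T\Phi=\tilde O(1/\pi_T)$ for $r\le2$.

Now apply (11) to $\Phi$ and project on level $n$. The vector $M\Phi$ lies in $\mathcal W$ and has norm $\tilde O(1)$, so

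$$(n+\sigma)\Pi_na_T\Phi=\tilde O(1/\pi_T)-g\sum_{k\in T}\pm\,\Pi_na_{T\setminus k}\Phi .$$

Induction on $r$ gives (8), and the case $r=1$ is (9). To obtain (10), take $r=0,1$ in the projected form of (11) and keep the term containing $A^\dagger$. The terms containing $M\Phi$, $\Gamma$ and $A$ are bounded by (8). ∎

## 4 Exact TCSA spectrum at infinite coupling

### 4.1 The truncated spin operator

Put $D=PA^\dagger$. On $V_N$ this is the adjoint of $A$, and $A^2=D^2=0$. With $Q=A+D$, the truncated spin operator is $\phi_N=z\Gamma+Q$. Since $\Gamma$ anticommutes with $Q$,

$$\phi_N^2=\tfrac12+Q^2,\qquad Q^2=AD+DA.\tag{12}$$

The sets $S$ with $\sigma(S)\le N$ form a simplicial complex whose boundary map is $A$. So $Q^2$ is its combinatorial Laplacian.

A family of $r$-element sets of positive integers is called *shifted* if it is closed under replacing an element of a member by a smaller element not in that member. We use the following result.

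**Theorem (Duval and Reiner [8]).** *Let $\partial$ be the boundary map on the span of a finite shifted family, and let $d_m$ be the number of members containing $m$. The nonzero eigenvalues of $\partial\partial^\dagger$ are the parts of the partition conjugate to $(d_1,d_2,\dots)$. That is, they are the integers $m\ge1$, with multiplicities $d_m-d_{m+1}$.*

*Proof of Theorem 1.* For each $r$, the $r$-element sets of level at most $N$ form a shifted family. Replacing $m+1$ by $m$ maps the members containing $m+1$ but not $m$ bijectively onto those that contain $m$ but not $m+1$ and have level less than $N$. So $d_m-d_{m+1}$ counts the members of level exactly $N$ that contain $m$ but not $m+1$.

Remove the element $m$ and sum over $r$. The multiplicity $\mu_m$ of $m$ as an eigenvalue of $AD$ is then the number of partitions given in the theorem.

The operators $AD$ and $DA$ have orthogonal ranges and the same nonzero spectrum. Hence the eigenspace $Q^2=m$ has dimension $2\mu_m$. On it, $\Gamma$ and $Q$ are invertible and anticommute, so both are traceless. By (12), $\phi_N$ takes each of the values $\pm\sqrt{m+1/2}$ there $\mu_m$ times. On $\ker Q$ we have $\phi_N=z\Gamma$.

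If $m=N-n$ with $n<N/2$, the restriction on the parts is empty. Then $\mu_m$ is the number of partitions of $n$ into distinct parts, which is the dimension of level $n$. Finally, $H_N(g)/|g|\to\pm\phi_N$ as $g\to\pm\infty$. ∎

### 4.2 Free spins on the other edge

The same argument applies when the unperturbed edge is free. The modes then have weights $k-\frac12$, there is no term $z\Gamma$, and the cutoff $N$ on the total weight may be an integer or half an odd integer.

The nonzero eigenvalues are $\pm\sqrt m$. Each sign has multiplicity equal to the number of sets of mode weights that avoid $m\pm\frac12$ and have sum $N-m$ or $N-m+\frac12$.

Near the edge of the spectrum, the modules of weights $0$ and $1/2$ are therefore superposed with relative shift $0$ for integer $N$, and $1$ otherwise. The physical shift is $1/2$. This explains the double degeneracy of the lowest eigenvalue that was observed for integer cutoffs in [6].

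## 5 The first flow

We prove Theorem 2 by comparing $H_N$ with $M+g^2L/N$. Choose $d>i$ as in Section 3.1. Let $\Phi_\alpha\in\mathcal W$, $0\le\alpha<d$, be orthonormal eigenvectors of $M$ with eigenvalues $E_\alpha$.

### 5.1 Truncated eigenvectors

By (8),

$$\langle\Phi_\alpha,L(1-P)\Phi_\alpha\rangle=\sum_kk\sum_{n>N-k}\|\Pi_na_k\Phi_\alpha\|^2=\tilde O(1/N).\tag{13}$$

So the vectors $x_\alpha=P\Phi_\alpha$ are orthonormal up to $\tilde O(N^{-2})$. Their residuals are $r_\alpha=(H_N-E_\alpha)x_\alpha=-gPA(1-P)\Phi_\alpha$. By (8) and (5),

$$\Pi_nr_\alpha=-g\sum_{N-n<k\le N}\Pi_na_k\Phi_\alpha=\tilde O(1/N)\qquad(n\le N).\tag{14}$$

It follows that $(L+1)^{-1/2}r_\alpha=\tilde O(1/N)$.

### 5.2 Matrix elements

Fix $\alpha,\beta$ and put $p_n=\langle\Phi_\beta,\Pi_n\Phi_\alpha\rangle$. By (8), $p_n=\tilde O((n+1)^{-2})$. We claim that for $1\le n,k\le N$,

$$p_n=\frac{g^2}{n^2}\delta_{\alpha\beta}+\tilde O(n^{-3}),\tag{15}$$

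$$\langle\Phi_\beta,\Pi_na_k\Phi_\alpha\rangle=g\,\frac{n-k}{k(n+k)}\,p_n+\tilde O(k^{-2}n^{-2}).\tag{16}$$

For (15), insert (9) into $np_n=\sum_{k\le n}k\langle a_k\Phi_\beta,\Pi_{n-k}a_k\Phi_\alpha\rangle$. This gives

$$n^3p_n=g^2\sum_{j<n}(n-j)p_j+\tilde O(1).$$

The sum equals $n\delta_{\alpha\beta}-\sum_j\min(j,n)p_j=n\delta_{\alpha\beta}+\tilde O(1)$.

For (16), put $\chi=(a_k+g/k)\Phi_\alpha$. Equations (8) and (9) give $\Pi_j\chi=\tilde O(k^{-2})$ for all $j$. Therefore

$$|\langle\Phi_\beta,\Pi_nA^\dagger\chi\rangle|\le\sum_{l\le n}\|\Pi_{n-l}a_l\Phi_\beta\|\,\|\Pi_{n-l}\chi\|=\tilde O(n^{-1}k^{-2}).$$

The two equations (10) combine to

$$(n+k)\Pi_na_k\Phi_\alpha=g\Big(\frac nk-1\Big)\Pi_n\Phi_\alpha+g\Pi_nA^\dagger\chi+\tilde O\Big(\frac1{kn}\Big).$$

Taking the scalar product with $\Pi_n\Phi_\beta=\tilde O(1/n)$ proves (16).

Now insert (16) into (14). The sum of $k^{-2}n^{-2}$ over $k,n\le N$ with $k+n>N$ is $\tilde O(N^{-2})$. Thus

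$$\langle x_\beta,r_\alpha\rangle=g^2\sum_{n=1}^NG(n)p_n+\tilde O(N^{-2}),\qquad G(n)=\sum_{N-n<k\le N}\frac{k-n}{k(k+n)} .$$

For $n\le N/2$, each term of $G(n)$ is $1/N+O(n/N^2)$. For the remaining $n$ we have $|G(n)|\le\gamma_N$. In both cases $G(n)-n/N=\tilde O(n^2/N^2)$.

By (15), the contribution of this difference is a multiple of $\delta_{\alpha\beta}$, independent of the states, up to $\tilde O(N^{-2})$. By (13), the contribution of $n/N$ is $g^2\langle\Phi_\beta,L\Phi_\alpha\rangle/N+\tilde O(N^{-2})$. So there is a number $c_0$, depending only on $N$ and $g$, such that

$$\langle x_\beta,H_Nx_\alpha\rangle=\Big\langle\Phi_\beta,\Big(M+\frac{g^2}{N}L+c_0\Big)\Phi_\alpha\Big\rangle+\tilde O(N^{-2}).\tag{17}$$

### 5.3 Energy gaps

Let $B$ be either $H_N$, with trial vectors $y_\alpha=x_\alpha$, or $M+g^2L/N$, with trial vectors $y_\alpha=\Phi_\alpha$. In both cases

$$(L+1)^{-1/2}(B-E_\alpha)y_\alpha=\tilde O(1/N).$$

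Moreover, $L+1\le\tilde O(1)(B-E_0+1)$ by (7), and $\lambda_d(B)\ge E_d$ by the min–max principle.

Let $R$ project on the eigenvectors of $B$ of index at least $d$. On its range, $B-E_\alpha\ge C_i^{-1}(B-E_0+1)$ after enlarging $C_i$. Hence

$$(B-E_0+1)^{1/2}Ry_\alpha=\tilde O(1/N).$$

Replacing $y_\alpha$ by $(1-R)y_\alpha$ therefore changes the Gram matrix and the matrix of $B$ by $\tilde O(N^{-2})$. The new vectors span the lowest $d$ eigenvectors of $B$. So the lowest $d$ eigenvalues of $B$ are those of the matrix $\langle y_\beta,By_\alpha\rangle$, up to $\tilde O(N^{-2})$.

By (17), and since $M(g)+g^2L/N=s_0M(g/s_0)$,

$$\Delta_i[H_N(g)]=s_0\,\Delta_i[M(g/s_0)]+\tilde O(N^{-2}).$$

Finally,

$$\frac{s_0^2}{2g^2}-\frac2N-\frac{s_0^2}{2s_1^2}=O(g^2/N^2),$$

so (6) proves Theorem 2. ∎

## 6 The second flow

### 6.1 Reverse description

Conjugation by $\Gamma$ turns $(g,z)$ into $(-g,-z)$. We may therefore take $g>0$ and allow $z=\pm1/\sqrt2$. Lemma 1 holds for both signs. Define

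$$\kappa=\frac{\rho^2}{2g},\qquad \Lambda=2\rho(\phi_N+\rho),\qquad K=\Lambda+\kappa\Big(\frac{4L}{\rho}-\rho\Big).$$

Then $H_N(g)=\frac{g}{2\rho}K+\text{const}$. In this section $M$, $E_i$, $\mathcal W$ and $\ell$ refer to the coupling $\kappa$. By (6), Theorem 3 follows once we show that

$$\lambda_i(K)=E_i+c+\tilde O(N^{-1/2})\tag{18}$$

with $c$ independent of $i$.

Put $\Theta=N-Q^2=\rho^2-\phi_N^2$. By Section 4.1, $0\le\Theta\le N$. We also have

$$\Lambda=\Theta+(\phi_N+\rho)^2.\tag{19}$$

On $V_N$ we use the mutually dual norms $\|\xi\|_\pm=\|(\Lambda+1)^{\pm1/2}\xi\|$. We write $y\approx y'$ when $\|y-y'\|_-=\tilde O(N^{-1/2})$. In particular, $y\approx0$ if every level component of $y$ is $\tilde O(1/N)$.

### 6.2 A Hardy inequality

Summing (4) over $n\le N$ gives $AD$, and $DA=\sum_{k,l}a_l^\dagger P_{N-l}a_k$. Adding them, we find

$$\Theta=L-W,\qquad W=\sum_{k,l}a_l^\dagger\,(P_{N-l}-P_{N-k-l})\,a_k.\tag{20}$$

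For $\xi\in V_N$ put $f_j(k)=\Pi_ja_k\xi$, where $1\le k\le N-j$. For a vector-valued function $f$ on $\{1,\dots,m\}$ define

$$\mathcal D_m(f)=\frac12\sum_{\substack{k,l\le m\\k+l>m}}\|f(k)-f(l)\|^2 .$$

Each $k$ has exactly $k$ partners $l$ in this sum. So (20) gives

$$\langle\xi,\Theta\xi\rangle=\sum_{j<N}\mathcal D_{N-j}(f_j).\tag{21}$$

This is an instance of Garland's localization of a Laplacian to links [9]. It shows in particular that $\Theta\le2L$.

**Lemma 2.** *For $\xi\in V_N$, put $\zeta=(N-L)^{-1}A\xi\in V_{N-1}$. Then*

$$\sum_kk\,\|a_k\xi-P_{N-k}\zeta\|^2\le16\gamma_N\langle\xi,\Theta\xi\rangle,\tag{22}$$

$$\langle A\xi,(L+1)A\xi\rangle\le16\gamma_NN\|\xi\|_+^2.\tag{23}$$

*Proof.* The vector $\Pi_j\zeta$ is the mean of $f_j$. By (21), it suffices for (22) to show that

$$\sum_kk\|f(k)-\bar f\|^2\le16\gamma_m\mathcal D_m(f),$$

where $\bar f$ is the mean of $f$.

Let $I=\{k:m/2<k\le m\}$, and let $u$ be the mean of $f$ on $I$. Any two elements of $I$ are partners, and $\#I\ge m/2$. Hence

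$$m\sum_{l\in I}\|f(l)-u\|^2\le2\mathcal D_I,$$

where $\mathcal D_I$ is the part of $\mathcal D_m$ coming from pairs inside $I$. All partners $l$ of an index $k\le m/2$ lie in $I$, so

$$k\|f(k)-u\|^2\le2\sum_{l>m-k}\|f(k)-f(l)\|^2+2\sum_{l\in I}\|f(l)-u\|^2 .$$

Summing over $k\le m/2$ and adding the terms with $k\in I$ gives $\sum_kk\|f(k)-u\|^2\le4\mathcal D_m$. By Cauchy–Schwarz, $m^2\|\bar f-u\|^2\le4\gamma_m\mathcal D_m$. The triangle inequality now gives the constant $(2+2\sqrt{\gamma_m})^2\le16\gamma_m$.

For (23), apply (22) to the vector $A\xi$, whose $\zeta$ vanishes. Then use that $A$ commutes with $\Theta$ and that $\|A\|^2\le N$ on $V_N$. ∎

Let $y=\sum_la_l^\dagger y_l$ with $y_l\in V_{N-l}$. Then

$$\langle\xi,y\rangle=\sum_l\langle a_l\xi-P_{N-l}\zeta,\,y_l\rangle+\Big\langle\zeta,\sum_ly_l\Big\rangle .$$

Lemma 2 therefore gives

$$\|y\|_-^2\le32\gamma_N\left(\sum_l\frac{\|y_l\|^2}{l}+N\sum_{j<N}\frac{\|\Pi_j\sum_ly_l\|^2}{(j+1)(N-j)^2}\right).\tag{24}$$

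This yields a convenient criterion:

$$\Pi_jy_l=\tilde O\Big(\frac1{N-l+1}\Big)\ \text{ for all } j\le N-l\quad\Longrightarrow\quad y\approx0.\tag{25}$$

Indeed, the hypothesis gives $\|y_l\|^2=\tilde O(1/(N-l+1))$. By (5), it also gives $\Pi_j\sum_ly_l=\tilde O((N-j)/N)$. Both terms of (24) are then $\tilde O(1/N)$.

**Lemma 3.** *For unit vectors $\xi\in V_N$,*

$$\langle\xi,K\xi\rangle\ge\tfrac12\|\xi\|_+^2-C\ell^3 .$$

*Proof.* The operator $A-D$ is anti-Hermitian and has norm at most $\sqrt N$. Using (19),

$$\big|\|A\xi\|^2-\|D\xi\|^2\big|=\big|\operatorname{Re}\langle(A-D)\xi,(Q+\rho)\xi\rangle\big|\le2\sqrt N\,\|\xi\|_+ .$$

Also $\|A\xi\|^2+\|D\xi\|^2=N-\langle\xi,\Theta\xi\rangle\ge N-\sqrt N\|\xi\|_+$. Hence

$$\|A\xi\|^2\ge N/2-\tfrac32\sqrt N\,\|\xi\|_+ .$$

The quantity $\sum_kk\|P_{N-k}\zeta\|^2$ lies between $\frac12\|A\xi\|^2$ and $\|A\xi\|^2\le N$. So (22) gives

$$\langle\xi,L\xi\rangle=\sum_kk\|a_k\xi\|^2\ge\tfrac12\|A\xi\|^2-8\sqrt{N\ell}\,\|\xi\|_+\ge\frac N4-9\sqrt{N\ell}\,\|\xi\|_+ .$$

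Thus $\langle\xi,K\xi\rangle\ge\|\xi\|_+^2-1-C\ell^{3/2}\|\xi\|_+$, which implies the claim. ∎

### 6.3 Approximate eigenvectors

Define $F(0)=1$ and

$$F(n)=1-\frac nN\,(\gamma_{n-1}+\gamma_{N-n}-b)\qquad(1\le n\le N),$$

where $b$ is fixed by the condition $\sum_{n=1}^NF(n)=0$. Then $|b|\le C\ell$ and $|F(n)-1|\le C\ell n/N$. Put

$$w(n)=\sum_{N-n<t\le N}\frac{F(t)}t,\qquad c_1=\sum_{n=1}^N\frac{F(n)-1}{n},\qquad c=-\kappa^2\Big(c_1+\frac14\Big).$$

Note that $|c|\le C\ell^3$.

The function $F$ is chosen so that

$$F(n)-w(n)=1-\frac{2n-1}{N}\qquad(1\le n\le N).\tag{26}$$

To check this, consider the operation $f\mapsto\sum_{N-n<t\le N}(f(n)-f(t))$. It sends $F(n)/n$ to the left side of (26), and it annihilates constants. It sends $1/n$ to $1-(\gamma_N-\gamma_{N-n})$. By the identity $\sum_{t<m}\gamma_t=m\gamma_m-m$, it sends $\gamma_{n-1}+\gamma_{N-n}$ to $2n-1-N(\gamma_N-\gamma_{N-n})$. These two results give (26).

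For $\Phi\in\mathcal W$ define

$$v=F(L)P\Phi,\qquad X\Phi=\frac1{2\rho}\Big(\rho+\frac\kappa2-\phi_N\Big)v .$$

**Lemma 4.** *For unit vectors $\Phi\in\mathcal W$,*

$$X\Phi\approx P\Phi,\qquad KX\Phi\approx P(M+c)\Phi,$$

$$\|X\Phi\|_+=\tilde O(1),\qquad\|X\Phi\|^2=\tfrac12+\tilde O(N^{-1/2}).$$

*Proof.* Multiplying out gives the exact identity

$$KX\Phi=\Theta v+\kappa\Big(1-\frac{2L}{\rho^2}\Big)\phi_Nv-\frac{\kappa^2}4v+\frac{\kappa(2\rho+\kappa)}{\rho^2}Lv.\tag{27}$$

We evaluate its terms in five steps.

(a) By (8), every level component of $v-P\Phi$ is $\tilde O(1/N)$. So $v\approx P\Phi$.

(b) For $j\le N$,

$$\Pi_j(Av-A\Phi)=\sum_{j<n\le N}(F(n)-1)\,\Pi_ja_{n-j}\Phi-\sum_{N-j<k\le N}\Pi_ja_k\Phi .$$

The second sum is $\tilde O(1/N)$ by (8) and (5). By (9), the first sum is

$$-\kappa\big(c_1+\tilde O(j/N)\big)\Pi_j\Phi+\tilde O(1/N)=-\kappa c_1\Pi_j\Phi+\tilde O(1/N).$$

In particular $\Pi_j(z\Gamma+A)v=\tilde O(1/(j+1))$. Hence $\|Av\|=\tilde O(1)$, and

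$$\Big(1-\frac{2L}{\rho^2}\Big)(z\Gamma+A)v\approx P(z\Gamma+A-\kappa c_1)\Phi .$$

(c) By (a) and (25), we may replace $v$ by $P\Phi$ in $(1-2L/\rho^2)Dv$. Since $\|D\|\le\sqrt N$ on $V_N$,

$$\Big(1-\frac{2L}{\rho^2}\Big)Dv\approx\Big(1-\frac{2L-1}{N}\Big)D\Phi .$$

(d) Substitute $L=M-\kappa\phi$ in $Lv=F(L)PL\Phi$. By (8), the level $n$ component of $(M-\kappa z\Gamma-\kappa A)\Phi$ is $\tilde O(1/(n+1))$. So $F(L)$ may be replaced by $1$ on this vector, and

$$Lv\approx P(M-\kappa z\Gamma-\kappa A)\Phi-\kappa F(L)D\Phi .$$

Apply (24) to $F(L)D\Phi$, for which $y_l=F(L+l)P_{N-l}\Phi$. Because $\sum_{n=1}^NF(n)=0$,

$$\Pi_j\sum_ly_l=\sum_{j<n\le N}F(n)\,\Pi_j\Phi=\tilde O\Big(\frac{\min(j,N-j)}{j+1}\Big)=\tilde O\Big(\frac{N-j}N\Big).$$

It follows that $\|Lv\|_-=\tilde O(1)$. The last term of (27) is therefore negligible.

(e) By (20), $Wv=\sum_la_l^\dagger y_l$ with $y_l\in V_{N-l}$. For $j\le N-l$, equation (9) gives

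$$\Pi_jy_l=\sum_{N-l<n\le N}F(n)\,\Pi_ja_{n-j}\Phi=-\kappa\,w(l)\,\Pi_j\Phi+\tilde O\Big(\frac1{N-l+1}\Big).$$

By (5), $w(l+j)-w(l)=\tilde O(j/(N-l+1))$. Since $\Pi_j\Phi=\tilde O(1/(j+1))$, we may replace $w(l)$ by $w(l+j)$ within the same error. Criterion (25) now gives

$$Wv\approx-\kappa\,w(L)D\Phi .$$

Insert (a)–(e) into (27), using $\Theta=L-W$. The terms containing $z\Gamma+A$ cancel, and we are left with

$$KX\Phi\approx P(M+c)\Phi+\kappa\Big(w(L)-F(L)+1-\frac{2L-1}N\Big)D\Phi .$$

The last term vanishes by (26), since $D\Phi$ has no component of level $0$.

It remains to prove the other three statements. First,

$$X\Phi-v=\frac1{2\rho}\Big(\frac\kappa2-(\phi_N+\rho)\Big)v\approx0$$

by (19). Next, $\langle v,\Theta v\rangle\le2\langle v,Lv\rangle=\tilde O(1)$ by (7). Also $\langle v,\phi_Nv\rangle=\tilde O(1)$ by (b), and $\|v\|^2=1+\tilde O(N^{-1/2})$ by (a) and (8). With $\tau=\rho+\kappa/2$, we obtain

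$$\|X\Phi\|^2=\frac{\langle v,(\tau^2+\rho^2-\Theta-2\tau\phi_N)v\rangle}{4\rho^2}=\frac12+\tilde O(N^{-1/2}).$$

Finally, since $|\phi_N|\le\rho$,

$$\langle X\Phi,\Lambda X\Phi\rangle=\frac{\langle v,(\tau-\phi_N)^2(\rho+\phi_N)v\rangle}{2\rho}\le2\langle v,\Theta v\rangle+\frac{\kappa^2}2\|v\|^2=\tilde O(1).\qquad∎$$

### 6.4 Comparison of the spectra

Lemma 4 gives $KX\Phi\approx X(M+c)\Phi$. As operators on $\mathcal W$,

$$X^\dagger X=\tfrac12+\tilde O(N^{-1/2}),\qquad X^\dagger KX=\tfrac12(M+c)+\tilde O(N^{-1/2}).$$

By the min–max principle,

$$\lambda_i(K)\le E_i+c+\tilde O(N^{-1/2}).\tag{28}$$

For the reverse inequality we must exclude further low eigenvalues of $K$. Let $\xi_0,\dots,\xi_i$ be its lowest orthonormal eigenvectors, and let $Z$ be their span. By (28) and Lemma 3, $|\lambda_j(K)|\le C\ell^3$ for $j\le i$, and $\|\xi\|_+^2\le C\ell^3$ for unit vectors $\xi\in Z$.

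Let $J$ be the orthogonal projector on $\mathcal W$. Pairing the first two statements of Lemma 4 with $\xi_j$ gives

$$\big\|(M+c-\lambda_j(K))J\xi_j\big\|\le\eta\qquad(j\le i),\tag{29}$$

for some positive $\eta=\tilde O(N^{-1/2})$.

We next show that $J$ is bounded below on $Z$. For a unit vector $\xi\in Z$, put $\varphi=A\xi/\rho$, so that $\|\varphi\|\le1$ and $A\varphi=0$. By (23) and (7),

$$\langle\varphi,(M-E_0)\varphi\rangle\le\langle\varphi,L\varphi\rangle+\kappa+|E_0|\le C\ell^4 .$$

The window defining $\mathcal W$ has width $\ell^5$, so $\|(1-J)\varphi\|^2\le C/\ell\to0$. On the other hand, $Q=\Lambda/(2\rho)-\rho-z\Gamma$, so

$$\operatorname{Re}\langle\xi,\varphi\rangle=\frac{\langle\xi,Q\xi\rangle}{2\rho}=-\frac12+o(1).$$

Together these give $\|J\xi\|\ge1/3$ for large $N$.

Put $t=4\eta\sqrt{i+1}$. By (29), for every unit vector $\xi\in Z$, the part of $J\xi$ on which $M+c>\lambda_i(K)+t$ has norm at most $1/4$. The remaining part is therefore nonzero. Since $\dim Z=i+1$, the operator $M+c$ has at least $i+1$ eigenvalues not exceeding $\lambda_i(K)+t$. Thus $E_i+c\le\lambda_i(K)+t$.

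Together with (28), this proves (18), and hence Theorem 3. ∎

## 7 Discussion

In the normalization of [1], where the coupling is $h$, Theorem 2 gives

$$s_0=1+\frac{8h^2}{\pi^2N},\qquad s_1=h+\frac{16h^3}{\pi^2N}.$$

These are the coefficients found there in third-order perturbation theory. The theorem shows that they absorb the whole error of order $1/N$ at every fixed coupling. The power $N^{-2}$ of the remainder is the order at which (1) was found in [1] to fail perturbatively.

In the same normalization, Theorem 3 gives

$$s_0=\frac{2h}{\pi\sqrt{2N+1}},\qquad s_1=\frac{\pi\sqrt{2N+1}}{16}$$

in both sectors. This derives the linear growth of $s_0$ and the plateau of $s_1$. At both ends of the coupling range, $s_0$ and $s_1/\sqrt N$ depend to leading order only on $h/\sqrt N$. The scaling exponent there is thus $1/2$, whereas the fits in [1] gave values between $0.3$ and $0.5$.

The values tabulated for $N=14$ in [1, Section 3.9] allow two checks by hand.

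- Theorem 1 predicts the asymptotic slope $2(\sqrt{29}-\sqrt{23})=1.1787$ for the gap that starts at level 3. The entries at $\log h=5$ and $6$ give $1.1787$ in the $v$ sector and $1.1780$ in the $u$ sector.
- Expanding the formula of Theorem 3 to first order in $\tilde g$ predicts that this gap is larger in the $v$ sector by $\pi\sqrt{29}/2=8.46$. The tabulated difference at $\log h=6$ is $8.20$.

The results also explain why the second flow depends on the truncation scheme. In the mode truncation, $\phi^2$ is the constant $N+\frac12$, so the leading term at large $g$ does not resolve the low levels. In the level truncation, $\phi_N^2=N+\frac12-\Theta$, and the low spectrum of $\Theta$ consists of two copies of that of $L$. The perturbation then plays the role of the free Hamiltonian, and $L$ plays the role of the magnetic field.

Theorems 2 and 3 both reach the fixed-spin spectrum at the inner ends of their ranges. We expect the normalized spectrum to stay close to it for $N^\delta<|g|<N^{1-\delta}$, but we have not proved this. We have not optimized $p$ and $\delta$.

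## Summary of the main results

For the critical Ising model on a strip with a boundary magnetic field, the TCSA spectrum at infinite coupling is found exactly for every truncation level. Along the first flow, the Graham–Watts renormalization is proved non-perturbatively, with error $N^{-2}$ up to logarithms at fixed coupling. The second flow is proved to be the physical flow in reverse, at coupling $(2N+1)/(4g)$, with $s_0$ and $s_1$ in closed form.
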